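\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\rm(\roman*)}}

\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Lipschitz sub-actions with convex constraints for locally maximal hyperbolic sets of a $C^1$ map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a locally maximal hyperbolic set of a $C^1$ map, a Lipschitz observable with nonnegative periodic averages becomes nonnegative after a Lipschitz coboundary is subtracted. We replace the half-line in this positive Liv\v{s}ic theorem by a closed convex set $C\subseteq\R^k$ with nonempty interior, and find the exact range of validity. The theorem holds when $C$ is locally a simple polyhedron, for instance when $C$ is any polygon. The map need not be invertible or transitive. As soon as there are infinitely many periodic points, the theorem fails for every other $C$. The Lipschitz constant of the transfer function admits a linear bound exactly when $C$ is cut out by independent half-spaces. For arbitrary $C$ the constraint can be met up to an error $O(1/\log L)$ with an $L$-Lipschitz transfer function, and this rate is optimal in general.
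\end{abstract}

\section{Introduction and main results}

Throughout, $M$ is a connected manifold without boundary, not necessarily compact, and $d$ is the distance of a continuous Finsler norm. The map $f:M\to M$ is $C^1$. It may be non-injective and may have critical points. The space $\R^k$ carries the Euclidean norm. Our dynamical setting is that of Su, Thieullen and Yu \cite{STY}.

\begin{definition}
Let $\Lambda\subseteq M$ be a nonempty compact set with $f(\Lambda)=\Lambda$.
\begin{enumerate}
\item $\Lambda$ is \emph{hyperbolic} if $TM$ splits continuously over $\Lambda$ into nonzero subbundles $E^u\oplus E^s$ with $T_xf(E^u_x)=E^u_{f(x)}$ and $T_xf(E^s_x)\subseteq E^s_{f(x)}$, and if there are $C_\Lambda\geq1$ and $\lambda^s<0<\lambda^u$ such that for all $n\geq0$
\[
\|Tf^nv\|\leq C_\Lambda e^{n\lambda^s}\|v\|\quad(v\in E^s),\qquad
\|Tf^nv\|\geq C_\Lambda^{-1}e^{n\lambda^u}\|v\|\quad(v\in E^u).
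\]
\item $\Lambda$ is \emph{locally maximal} if $\Lambda=\bigcap_{n\in\Z}f^n(W)$ for some compact neighborhood $W$ of $\Lambda$.
\end{enumerate}
\end{definition}

From now on $\Lambda$ is a locally maximal hyperbolic set. We ask whether a convex constraint that an observable satisfies on average can be made to hold pointwise by a change of coboundary.

\begin{definition}
A \emph{target} is a closed convex set $C\subseteq\R^k$ with nonempty interior.
\begin{enumerate}
\item The \emph{periodic averages} of $\Phi:M\to\R^k$ are the vectors $\frac1n\sum_{i=0}^{n-1}\Phi(f^i(p))$, where $p\in\Lambda$ and $f^n(p)=p$. We call $\Phi$ \emph{$C$-admissible} if they all belong to $C$.
\item A \emph{$C$-subaction} of $\Phi$ is a continuous map $u:M\to\R^k$ such that
\[
\Phi(x)-u\circ f(x)+u(x)\in C\quad\text{for all $x$ in a neighborhood of $\Lambda$.}
\]
\item A \emph{corner} is a set $\{\lambda_1\geq0,\dots,\lambda_m\geq0\}$, where $0\leq m\leq k$ and the $\lambda_j$ are affine functions with linearly independent gradients.
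\item $C$ is \emph{simple at} $y\in C$ if it coincides with a corner in a neighborhood of $y$. It is \emph{simple} if this holds at each of its points.
\end{enumerate}
\end{definition}

Admissibility is clearly necessary for the existence of a $C$-subaction. The compact simple targets are the simple polytopes, that is, those in which exactly $k$ facets meet at each vertex. Intervals, polygons, simplices, cubes and the dodecahedron are simple. The octahedron and the disc are not.

The starting point is the case of the half-line.

\begin{theorem}[Su, Thieullen, Yu {\cite[Theorem 1.3 and Corollary 1.4]{STY}}]\label{thm:scalar}
There is a constant $K_\Lambda$ such that every Lipschitz function $\phi:M\to\R$ with nonnegative periodic averages has a $[0,+\infty)$-subaction $u$ with $\Lip(u)\leq K_\Lambda\Lip(\phi)$.
\end{theorem}

Applying this to $\phi$ minus its least ergodic average gives the usual form of their theorem. It makes two assertions: a Lipschitz subaction exists, and its Lipschitz constant is linearly bounded. We determine all the targets to which each assertion extends.

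\begin{theorem}\label{thm:main}
Let $\Lambda$ be a locally maximal hyperbolic set of a $C^1$ map, and let $C\subseteq\R^k$ be a target.
\begin{enumerate}
\item If $C$ is simple, every $C$-admissible Lipschitz observable $\Phi$ has a Lipschitz $C$-subaction $u$. Moreover, for every compact convex $Q\subseteq C$ and every $L>0$ there is a constant $K$ such that one can take $\Lip(u)\leq K\Lip(\Phi)$ whenever $\Lip(\Phi)\leq L$ and the periodic averages of $\Phi$ lie in $Q$.
\item If $C$ is not simple and $\Lambda$ contains infinitely many periodic points, some $C$-admissible Lipschitz observable has no Lipschitz $C$-subaction. If in addition $C$ is a polyhedron or a cone, some $C$-admissible Lipschitz observable has no $C$-subaction at all.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:linear}
Assume that $\Lambda$ contains infinitely many periodic points. For a target $C$ the following are equivalent.
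\begin{enumerate}\item There is a constant $K$ such that every $C$-admissible Lipschitz observable $\Phi$ has a $C$-subaction $u$ with $\Lip(u)\leq K\Lip(\Phi)$.
\item $C$ is a corner.
\end{enumerate}
\end{theorem}

For the remaining targets an approximate statement survives. Put
\[
E_L(\Phi,C):=\inf_{\Lip(u)\leq L}\ \max_{x\in\Lambda}\ \dist\big(\Phi(x)-u\circ f(x)+u(x),\,C\big).
\]

\begin{theorem}\label{thm:rate}
For every target $C$ and every $C$-admissible Lipschitz observable $\Phi$, one has $E_L(\Phi,C)=O(1/\log L)$ as $L\to+\infty$. If $C$ is a polyhedron or a cone that is not simple, and $\Lambda$ contains infinitely many periodic points, then for some such $\Phi$ and some $c>0$ one has $E_L(\Phi,C)\geq c/\log L$ for all $L\geq2$.
\end{theorem}

The \emph{rotation set} of $\Phi$ is the set of its integrals against the invariant probability measures of $\Lambda$. The following statements are special cases of Theorem~\ref{thm:main}.

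\begin{corollary}
\begin{enumerate}
\item If the rotation set of a Lipschitz observable $\Phi:M\to\R^k$ is a simple polytope of dimension $k$, then $\Phi$ differs by a Lipschitz coboundary from an observable that maps a neighborhood of $\Lambda$ into the rotation set. For $k=2$ this covers every polygon.
\item Assume that $\Lambda$ contains infinitely many periodic points, and order $\R^k$ by a closed convex cone that has nonempty interior and contains no line. The positive Liv\v{s}ic theorem holds for this order if and only if the cone is generated by a basis. In particular it fails for symmetric matrices of size at least $2$ with the semidefinite order, even if continuous transfer functions are allowed.
\end{enumerate}
\end{corollary}

For scalar observables, H\"older subactions of Anosov diffeomorphisms are due to Lopes and Thieullen \cite{LT}. Lipschitz subactions were obtained by Bousch \cite{Bousch2011} for rectifiable systems and by Su, Thieullen and Yu \cite{STY} in the present setting. Weaker moduli of continuity are studied in \cite{JZZ}, and a non-commutative version in \cite{BG}. Each of these results concerns a single inequality, and corners reduce to that case coordinate by coordinate.

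Two earlier results concern other targets. Bousch's bilateral lemma \cite{Bousch2002} treats a compact interval for a transitive map. Theorem~\ref{thm:main}(i) extends it to all dimensions and does not use transitivity. Theorem~\ref{thm:linear} shows that the bilateral lemma has no version with a linear bound. In the negative direction, Bochi and Delecroix \cite[Proposition 2.1]{Bochi} showed that, over the doubling map, the observable $z\mapsto z$ is not cohomologous to one with values in its rotation set. That set is the ``fish'' of \cite{Bousch2000}, which has infinitely many extreme points. We know of no earlier classification of targets. Approximation by Birkhoff averages, which gives the upper bound in Theorem~\ref{thm:rate}, is classical; see \cite{Bochi}. We leave open which non-polyhedral targets always admit merely continuous subactions.

The paper is organized as follows. Section~\ref{sec:coding} derives a coding lemma from shadowing. Section~\ref{sec:construction} constructs subactions for simple targets. The idea is to replace $\Phi$ by a long Birkhoff average, which moves slowly along orbits, and to glue scalar subactions with a partition of unity on the \emph{target}. Section~\ref{sec:obstructions} exhibits three obstructions, caused by an accumulation of extreme points, by a non-simple vertex and by a bounded edge, and then proves the three theorems. The facts we need from hyperbolic dynamics and convex geometry are proved in Appendices~\ref{app:hyp} and~\ref{app:convex}.

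\section{A coding lemma for maps}\label{sec:coding}

We fix a Lipschitz constant $L_f\geq1$ of $f$ on $W$. A Lipschitz map from a subset of $M$ to $\R^k$ extends to $M$ with its constant multiplied by at most $\sqrt k$, and we use this without comment. A \emph{full orbit} is a sequence $(x_i)_{i\in\Z}$ with $f(x_i)=x_{i+1}$. The next proposition is standard, and a proof is recalled in Appendix~\ref{app:hyp}.

\begin{proposition}\label{prop:shadow}
There are $\epsilon_0>0$, $K_0\geq1$ and $\kappa\in(0,1)$ with the following properties.
\begin{enumerate}
\item For every $\epsilon>0$ there is $\delta>0$ such that, for every sequence $(x_i)_{i\in\Z}$ in $\Lambda$ with $d(f(x_i),x_{i+1})\leq\delta$, some full orbit $(y_i)$ in $\Lambda$ satisfies $d(x_i,y_i)\leq\epsilon$ for all $i$.
\item If $x,y\in\Lambda$ and $e_i:=d(f^i(x),f^i(y))\leq\epsilon_0$ for $0\leq i\leq n$, then
\begin{equation}\label{eq:exp}
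e_i\leq K_0\max(\kappa^ie_0,\ \kappa^{n-i}e_n)\qquad(0\leq i\leq n).
\end{equation}
\end{enumerate}
\end{proposition}

In particular, two full orbits of $\Lambda$ that remain $\epsilon_0$-close are equal.

For a finite set $S$ of positive integers, let $\Sigma_S$ be the set of $\omega\in\{0,1\}^\Z$ in which the symbol $1$ occurs infinitely often in both directions and the distances between consecutive $1$'s belong to $S$. We call these distances the \emph{gaps} of $\omega$. The set $\Sigma_S$ is compact and invariant under the shift $\sigma$, and its periodic points are dense.

\begin{lemma}[Coding lemma]\label{lem:coding}
Assume that $\Lambda$ contains infinitely many periodic points. There are an infinite set $\mathcal G$ of positive integers and a Lipschitz function $\chi:\Lambda\to[0,1]$ such that, for every finite $S\subset\mathcal G$, some continuous map $\pi:\Sigma_S\to\Lambda$ satisfies
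\[
\pi\circ\sigma=f\circ\pi\qquad\text{and}\qquad\chi(\pi(\omega))=\omega_0 .
\]
\end{lemma}

\begin{proof}
\emph{Step 1. A homoclinic orbit.} Take the $\delta$ that Proposition~\ref{prop:shadow}(i) associates with $\epsilon_0$. Choose periodic points $p,q\in\Lambda$ on distinct orbits with $d(p,q)\leq\delta$, and a common period $m$. For $s\geq1$, consider the sequence equal to $f^{i\bmod m}(q)$ for $-sm\leq i<sm$ and to $f^{i\bmod m}(p)$ otherwise. It is $\epsilon_0$-shadowed by a full orbit $(z_i)$ of $\Lambda$. By \eqref{eq:exp},
\[
\lim_{|i|\to\infty}d\big(z_i,f^{i\bmod m}(p)\big)=0,\qquad d(z_0,q)\leq K_0\epsilon_0\kappa^{sm-1}.
\]
Fix $s$ so large that $z_0$ is not on the orbit of $p$. Then $z_0$ is not periodic, so $z_i\neq z_0$ for $i\neq0$. Hence there is $\rho>0$ with $d(z_i,z_0)\geq3\rho$ for all $i\neq0$. Let $\chi$ be a Lipschitz function with values in $[0,1]$, equal to $1$ where $d(\cdot,z_0)\leq\rho$ and to $0$ where $d(\cdot,z_0)\geq2\rho$.

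\emph{Step 2. The map $\pi$.} Now take the $\delta$ associated with $\epsilon=\min(\rho,\epsilon_0/2)$. Let $\mathcal G$ be the set of multiples $g\geq2$ of $m$ such that $d(z_h,z_{h-g})\leq\delta$, where $h=\lfloor g/2\rfloor$. It contains all large multiples of $m$. Given $\omega\in\Sigma_S$, write the word
\[
z_0,\dots,z_{h-1},z_{h-g},\dots,z_{-1}
\]
starting at each occurrence of $1$, where $g$ is the gap that follows this occurrence. The resulting sequence is $\epsilon$-shadowed by a unique full orbit $(y_i)$ of $\Lambda$, and we put $\pi(\omega)=y_0$. Uniqueness gives $\pi\circ\sigma=f\circ\pi$, and \eqref{eq:exp} gives continuity. The choice of $\rho$ gives $\chi(y_0)=\omega_0$.
\end{proof}

Since $\chi(f^i(\pi(\omega)))=\omega_i$ for $i\geq0$, the set $\pi(\Sigma_S)$ has no periodic point of period less than $\min S$. If $S$ has two elements, it contains periodic orbits of arbitrarily large cardinality.

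\section{Subactions for simple targets}\label{sec:construction}

For $N\geq1$ define
\[
\Phi_N:=\frac1N\sum_{i=0}^{N-1}\Phi\circ f^i,\qquad w_N:=\frac1N\sum_{i=0}^{N-1}\sum_{j=0}^{i-1}\Phi\circ f^j .
\]
Then
\begin{equation}\label{eq:average}
\Phi_N=\Phi+w_N\circ f-w_N,\qquad \Lip(w_N)\leq NL_f^N\Lip(\Phi),
\end{equation}
where the Lipschitz constant is computed on the neighborhood $\bigcap_{0\leq i\leq N}f^{-i}(W)$ of $\Lambda$.

\begin{lemma}\label{lem:average}
If the periodic averages of a Lipschitz observable $\Phi$ lie in a closed convex set $Q$, then
\[
\forall\,x\in\Lambda,\qquad\dist(\Phi_N(x),Q)\leq K_\Lambda\diam(\Lambda)\Lip(\Phi)/N .
\]
\end{lemma}

\begin{proof}
Let $\lambda$ be an affine function with unit gradient that is nonnegative on $Q$. Theorem~\ref{thm:scalar} gives $u$ with $\lambda\circ\Phi\geq u\circ f-u$ on $\Lambda$ and $\Lip(u)\leq K_\Lambda\Lip(\Phi)$. Averaging along the orbit of $x$ yields
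\[
-\lambda(\Phi_N(x))\leq K_\Lambda\diam(\Lambda)\Lip(\Phi)/N .
\]
Take the supremum over $\lambda$.
\end{proof}

Suppose that $C$ is simple at $y$. In a corner that describes $C$ near $y$, keep only the functions that vanish at $y$ and normalize their gradients. We call them the \emph{walls} at $y$. By convexity they are nonnegative on all of $C$. The next lemma gives a way of solving for the nearly active walls that depends smoothly on the point of the target.

\begin{lemma}\label{lem:P}
Let $Q\subseteq C$ be compact, and assume that $C$ is simple at every point of $Q$. There exist affine functions $\lambda_1,\dots,\lambda_m$ that are nonnegative on $C$ and have linear parts $\ell_j$ of norm one, a number $r>0$, and a smooth compactly supported map $P$ from $\R^k$ to the linear maps $\R^m\to\R^k$, such that for every $z$ with $\dist(z,Q)\leq2r$:
\begin{enumerate}
\item $z\in C$ if and only if $\lambda_j(z)\geq0$ for all $j$;
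\item if $\lambda_j(z)\leq2r$, then $\ell_j(P(z)t)=t_j$ for all $t\in\R^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The walls at points of $C$ near $y$ are among the walls at $y$. By compactness, the walls at points of $Q$ form a finite family $\lambda_1,\dots,\lambda_m$, and (i) holds for small $r$.

Let $y\in Q$ and $\lambda_j(y)=0$. The convex set $C\cap\{\lambda_j=0\}$ has dimension $k-1$ and contains $y$. Its intersection with any neighborhood of $y$ is therefore a $(k-1)$-dimensional piece of $\partial C$, and so $\lambda_j$ is a wall at $y$. Hence the forms $\ell_j$ with $\lambda_j(y)=0$ are linearly independent, and some linear map $P_y:\R^m\to\R^k$ satisfies $\ell_j(P_yt)=t_j$ for all these $j$.

Let $V_y$ be an open ball centered at $y$ on whose closure the other $\lambda_j$ are positive. Cover $Q$ by finitely many balls $V_{y_\alpha}$. Choose smooth functions $\theta_\alpha$, compactly supported in $V_{y_\alpha}$, whose sum is $1$ near $Q$. Put $P=\sum_\alpha\theta_\alpha P_{y_\alpha}$.

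Take $r$ so small that $\sum_\alpha\theta_\alpha=1$ within distance $2r$ of $Q$, and that $\lambda_j>2r$ on $V_{y_\alpha}$ whenever $\lambda_j(y_\alpha)>0$. If $\lambda_j(z)\leq2r$, then $\lambda_j(y_\alpha)=0$ for every $\alpha$ with $\theta_\alpha(z)\neq0$. This gives (ii).
\end{proof}

The following proposition requires simplicity only at the points that the periodic averages can reach.

\begin{proposition}\label{prop:positive}
Let $Q\subseteq C$ be compact and convex, assume that $C$ is simple at every point of $Q$, and let $L>0$. There is a constant $K$ such that every $\Phi$ with $\Lip(\Phi)\leq L$ and with periodic averages in $Q$ has a $C$-subaction $u$ with $\Lip(u)\leq K\Lip(\Phi)$.
\end{proposition}

\begin{proof}
We use the objects of Lemma~\ref{lem:P}. Constants may depend on $f,\Lambda,C,Q,L$, but not on $\Phi$.

\emph{Step 1. Slow variables.} Theorem~\ref{thm:scalar} gives functions $u_j$ with $\Lip(u_j)\leq K_\Lambda\Lip(\Phi)$ and $\lambda_j\circ\Phi-u_j\circ f+u_j\geq0$ near $\Lambda$. We normalize them to vanish at some point of $\Lambda$, so that they are bounded on $W$ by a constant. Put
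\[
\bar u_j:=\frac1N\sum_{i=0}^{N-1}u_j\circ f^i,\qquad\bar u:=(\bar u_1,\dots,\bar u_m),\qquad v:=P(\Phi_N)\,\bar u .
\]
Since $\lambda_j$ is affine,
\begin{equation}\label{eq:wall}
\lambda_j\circ\Phi_N-\bar u_j\circ f+\bar u_j\geq0\quad\text{near }\Lambda .
\end{equation}
On $\Lambda$ the map $\bar u$ is bounded independently of $N$, and both differences
\[
\Phi_N\circ f-\Phi_N=\tfrac1N(\Phi\circ f^N-\Phi),\qquad
\bar u_j\circ f-\bar u_j=\tfrac1N(u_j\circ f^N-u_j)
\]
are $O(1/N)$. As $P$ is bounded and Lipschitz, $v\circ f-v=O(1/N)$ on $\Lambda$ as well. Together with Lemma~\ref{lem:average}, this lets us fix $N$, independently of $\Phi$, so that
\begin{equation}\label{eq:slow}
\dist(\Phi_N,Q)<r,\qquad|\Phi_N\circ f-\Phi_N|<r,\qquad|v\circ f-v|<r
\end{equation}
on $\Lambda$, and hence on a neighborhood of $\Lambda$.

\emph{Step 2. The constraint.} Put $u:=v-w_N$. By \eqref{eq:average},
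\[
\Psi:=\Phi-u\circ f+u=\Phi_N-v\circ f+v .
\]
Let $x$ be a point at which \eqref{eq:wall} and \eqref{eq:slow} hold, and write $z=\Phi_N(x)$ and $z'=\Phi_N(f(x))$. The points $z$, $z'$ and $\Psi(x)$ are within $2r$ of $Q$. Fix $j$.

If $\lambda_j(z)>r$, then $\lambda_j(\Psi(x))>0$ by \eqref{eq:slow}. If $\lambda_j(z)\leq r$, then $\lambda_j(z')\leq2r$, and Lemma~\ref{lem:P}(ii) applies at both $z$ and $z'$. In that case
\[
\lambda_j(\Psi(x))=\lambda_j(z)-\bar u_j(f(x))+\bar u_j(x)\geq0
\]
by \eqref{eq:wall}. Lemma~\ref{lem:P}(i) now gives $\Psi(x)\in C$.

\emph{Step 3. The Lipschitz constant.} On $\bigcap_{0\leq i\leq N}f^{-i}(W)$, the maps $w_N$, $\Phi_N$ and $\bar u$ have Lipschitz constants $O(\Lip(\Phi))$, and $\bar u$ is bounded by a constant. Thus $\Lip(u)=O(\Lip(\Phi))$ on this neighborhood. A Lipschitz extension of this restriction to $M$ is the required subaction.
\end{proof}

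\section{Obstructions and proofs of the main results}\label{sec:obstructions}

In Propositions~\ref{prop:extreme}, \ref{prop:vertex} and~\ref{prop:edge} we assume that $\Lambda$ contains infinitely many periodic points, and we use the notation of Lemma~\ref{lem:coding}. The obstructions already appear on $\Lambda$, so it is enough to define the observables there.

The first obstruction rests on two facts. A subaction is determined, up to a constant, on a periodic orbit whose average is an extreme point. Near accumulating extreme points, the target is almost flat in some direction.

\begin{proposition}\label{prop:extreme}
If a target $C$ has infinitely many extreme points in a bounded set, some $C$-admissible Lipschitz observable has no Lipschitz $C$-subaction.
\end{proposition}

\begin{proof}
\emph{Step 1. Separated subsystems.} Enumerate $\mathcal G$ as $g_1<g_2<\cdots$. For $n\geq1$ put $S_n=\{g_{2n},g_{2n+1}\}$ and $\Lambda_n=\pi(\Sigma_{S_n})$. For $x\in\Lambda_n$, the binary word $(\chi(f^i(x)))_{0\leq i\leq2g_{2n+1}}$ displays a gap belonging to $S_n$. This never happens for a point of $\Lambda_m$ with $m\neq n$. By uniform continuity there is $r_n\in(0,1]$ with
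\[
d(\Lambda_n,\Lambda_m)\geq r_n\qquad\text{for all }m\neq n .
\]
Also, $\Lambda_n$ is compact and has no periodic point of period at most $n$. So there is $c_n>0$ with $d(f^j(x),x)\geq c_n$ for $x\in\Lambda_n$ and $1\leq j\leq n$.

Fix a closed ball $B(o,r)\subseteq C$ and put $K_n=12nL_f$. By Lemma~\ref{lem:flat}, after passing to a subsequence, there are a unit vector $e$, extreme points $y_n\to y_\infty$ and numbers $\rho_n>0$ such that
\begin{equation}\label{eq:flat}
|y_n-y_\infty|\leq r_n,\qquad y_n+\rho_n(o-y_n\pm K_ne)\in C .
\end{equation}

\emph{Step 2. Periodic orbits with a close return.} Choose a periodic orbit $O_n\subset\Lambda_n$ of large cardinality, and let $\delta_n=d(x_n,x_n')$ be the least distance between two of its points. By compactness, we can make $\delta_n$ so small that
\[
\delta_n<c_n,\qquad\delta_n\leq\rho_n/2,\qquad L_f\delta_n<r_n/2,\qquad K_n\delta_n\leq r\,r_n/(4L_f).
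\]
The orbit takes more than $n$ steps to go from $x_n$ to $x_n'$, and more than $n$ steps to come back. Define $h_n$ on $O_n$ by $h_n(f^j(x_n))=\delta_n$ and $h_n(f^j(x_n'))=-\delta_n$ for $0\leq j<n$, and by $h_n=0$ elsewhere. Then $h_n=U_n\circ f-U_n$ on $O_n$, with
\[
0\leq U_n\leq n\delta_n,\qquad U_n(x_n)=0,\qquad U_n(x_n')=n\delta_n .
\]
Extend each of $F=h_n$ and $F=U_n$ to $\Lambda$ by the formula
\[
F(x)=\sum_{z\in O_n}F(z)\max\big(0,\,1-2d(x,z)/\delta_n\big).
\]
The extensions vanish outside the $\delta_n/2$-neighborhood of $O_n$, and they satisfy $\Lip(h_n)\leq4$ and $\Lip(U_n)\leq4n$. The function $t_n:=h_n-U_n\circ f+U_n$ vanishes on $O_n$, so
\begin{equation}\label{eq:tn}
|t_n(x)|\leq K_n\min\big(\delta_n,\,d(x,O_n)\big).
\end{equation}
It also vanishes outside $W_n:=\{x\in\Lambda:d(f(x),O_n)<r_n/2\}$, and the sets $W_n$ are pairwise disjoint.

\emph{Step 3. The observable.} Consider the map equal to $y_n$ on $\{d(\cdot,O_n)\leq r_n/4\}$ for each $n$. It is $4$-Lipschitz by \eqref{eq:flat}. Extend it, and compose with the nearest point projection onto $C$, to get a Lipschitz map $\Psi:\Lambda\to C$. Put
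\[
s:=\min\Big(\frac12,\ d\big(\cdot,\textstyle\bigcup_nO_n\big)\Big),\qquad
\Phi:=(1-s)\Psi+s\,o+\Big(\sum_nh_n\Big)e .
\]
The $h_n$ have disjoint supports, so $\Phi$ is Lipschitz. With $U=(\sum_nU_n)e$ we have
\[
\Phi-U\circ f+U=(1-s)\Psi+s\,o+\Big(\sum_nt_n\Big)e .
\]
We show that the right-hand side lies in $C$, which implies that $\Phi$ is admissible. This is clear outside $\bigcup_nW_n$. Let $x\in W_n$. For $m\neq n$,
\[
d(x,O_m)\geq d(f(x),O_m)/L_f\geq r_n/(2L_f).
\]

Suppose first that $d(x,O_n)>r_n/(4L_f)$. Then $s(x)\geq r_n/(4L_f)$, so $|t_n(x)|\leq r\,s(x)$. The value at $x$ is $(1-s)\Psi+s\big(o+(t_n/s)e\big)$, which belongs to $C$.

Suppose next that $d(x,O_n)\leq r_n/(4L_f)$. Then $s(x)=d(x,O_n)$ and $\Psi(x)=y_n$, so the value at $x$ is $y_n+s(o-y_n)+t_ne$. If $s=0$, this is $y_n$. Otherwise put $s'=\min(s,\delta_n)$. The point $y_n+\rho_n\big(o-y_n+(t_n/s')e\big)$ lies in $C$ by \eqref{eq:flat} and \eqref{eq:tn}. The value at $x$ is the convex combination of this point with weight $s'/\rho_n\leq\frac12$, of $o$ with weight $s-s'\leq\frac12$, and of $y_n$. So it belongs to $C$.

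\emph{Step 4. No subaction is Lipschitz.} Let $u$ be a $C$-subaction. On $O_n$ we have $\Phi=y_n+h_ne$. Thus $\Phi-u\circ f+u$ takes values in $C$ and has average $y_n$ on $O_n$. As $y_n$ is extreme, this map is identically $y_n$ on $O_n$. Summing from $x_n$ to $x_n'$ gives
\[
u(x_n')-u(x_n)=n\delta_ne=n\,d(x_n,x_n')\,e .
\]
Since $n$ is arbitrary, $u$ is not Lipschitz.
\end{proof}

The second obstruction turns a failure of the Riesz interpolation property into four heteroclinic orbits.

\begin{proposition}\label{prop:vertex}
Assume that a target $C$ coincides near $y\in C$ with $y+\Gamma$, where $\Gamma$ is a closed convex cone that contains no line and is not generated by a basis. Then some $C$-admissible Lipschitz observable $\Phi$ has no $C$-subaction and satisfies $E_L(\Phi,C)\geq c/\log L$ for some $c>0$ and all $L\geq2$.
\end{proposition}

\begin{proof}
By convexity $C\subseteq y+\Gamma$. Lemma~\ref{lem:riesz} gives vectors $a_1,a_2,b_1,b_2$ and a constant $c_0>0$ such that $a_i+b_j\in\Gamma$ for all $i,j$, while
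\begin{equation}\label{eq:riesz}
\forall\,\xi\in\R^k,\qquad\max_{i,j}\big\{\dist(a_i+\xi,\Gamma),\ \dist(b_j-\xi,\Gamma)\big\}\geq c_0 .
\end{equation}

\emph{Step 1. The observable.} Choose six distinct elements of $\mathcal G$, forming a set $S=\{m_0,m_1,p_1,p_2,q_1,q_2\}$. Consider the graph on the vertices $0,1$ with a loop $m_0$ at $0$, a loop $m_1$ at $1$, two edges $p_1,p_2$ from $0$ to $1$, and two edges $q_1,q_2$ from $1$ to $0$. Let $\Sigma'\subset\Sigma_S$ consist of the sequences whose successive gaps form a path in this graph, and put $Y=\pi(\Sigma')$.

For $\omega\in\Sigma'$, let $\alpha_i(\omega)=1$ if a gap $p_i$ starts at index $0$, and let $\alpha_i(\omega)=0$ otherwise. Define $\beta_j$ in the same way from $q_j$. Let $\tau(\omega)$ be the initial vertex of the first gap that starts at a nonnegative index. Then
\[
\tau\circ\sigma-\tau=\alpha_1+\alpha_2-\beta_1-\beta_2 .
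\]
Each of these five functions is a finite sum of products of terms $\omega_n$ and $1-\omega_n$ with $n\geq0$. Substituting $\chi\circ f^n$ for $\omega_n$ gives nonnegative Lipschitz functions on $\Lambda$, which we denote by the same letters. The identity holds on $Y$ with $f$ in place of $\sigma$. Hence, for some constant $c_1$,
\begin{equation}\label{eq:balance}
|\alpha_1+\alpha_2-\beta_1-\beta_2-\tau\circ f+\tau|\leq c_1\,d(\cdot,Y)\quad\text{on }\Lambda .
\end{equation}
Choose $e\in\Gamma$ such that $\Gamma$ contains the closed ball of center $e$ and radius $c_1\max_{i,j}(|a_i|,|b_j|)$. For small $\epsilon>0$, put
\[
\Phi:=y+\epsilon\Big(\sum_i\alpha_ia_i+\sum_j\beta_jb_j+d(\cdot,Y)\,e\Big).
\]

\emph{Step 2. Admissibility.} Let $A_i,B_j,D\geq0$ be the averages of $\alpha_i,\beta_j,d(\cdot,Y)$ on a periodic orbit. By \eqref{eq:balance}, $|A_1+A_2-B_1-B_2|\leq c_1D$. Decrease the pair with the larger sum, to obtain $A_i',B_j'\geq0$ with a common sum $Z$. The vector $\sum_iA_i'a_i+\sum_jB_j'b_j$ is zero if $Z=0$, and equals
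\[
\sum_{i,j}\frac{A_i'B_j'}{Z}(a_i+b_j)
\]
otherwise. In both cases it lies in $\Gamma$. The part we removed, added to $De$, lies in $\Gamma$ by the choice of $e$. So every periodic average of $\Phi$ belongs to $y+\Gamma$. For small $\epsilon$ these averages are uniformly close to $y$, and therefore belong to $C$.

\emph{Step 3. The obstruction.} For $l=0,1$, let $z_l$ be the image under $\pi$ of the sequence with $\omega_0=1$ and all gaps equal to $m_l$. Consider the full orbit coded by the gaps $\dots,m_0,m_0,p_i,m_1,m_1,\dots$. Let $x_n^-$ be its point $n$ gaps before the start of $p_i$, and let $x_n^+$ be its point $n$ gaps after the end of $p_i$. By continuity of $\pi$ and \eqref{eq:exp},
\[
d(x_n^-,z_0)+d(x_n^+,z_1)=O(\kappa^n).
\]
The orbit goes from $x_n^-$ to $x_n^+$ in $O(n)$ steps, along which $\Phi-y$ sums to $\epsilon a_i$.

Let $u$ be continuous, and put $\eta=\max_\Lambda\dist(\Phi-u\circ f+u,C)$. Since $\Gamma$ is a convex cone that contains $C-y$,
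\[
\dist\big(\epsilon a_i+u(x_n^-)-u(x_n^+),\ \Gamma\big)\leq O(n)\,\eta .
\]
The orbits through $q_j$ give the same estimate for $b_j$, with the roles of $z_0$ and $z_1$ exchanged. Put $\xi=(u(z_0)-u(z_1))/\epsilon$.

If $\eta=0$, letting $n\to\infty$ gives $a_i+\xi\in\Gamma$ and $b_j-\xi\in\Gamma$ for all $i,j$. This contradicts \eqref{eq:riesz}, so $\Phi$ has no $C$-subaction. If $\Lip(u)\leq L$, then \eqref{eq:riesz} gives
\[
\epsilon c_0\leq c_2(n\eta+L\kappa^n)\qquad(n\geq1),
\]
with $c_2$ independent of $u$, $L$ and $n$. Choose $n=O(\log L)$ such that $c_2L\kappa^n\leq\epsilon c_0/2$. Then $\eta\geq c/\log L$.
\end{proof}

The third obstruction concerns only the size of the Lipschitz constant. It compares four orbits obtained by combining two pasts with two futures.

\begin{proposition}\label{prop:edge}
For every $K>0$ there are a compact invariant set $X\subseteq\Lambda$ with dense periodic points and a $[0,1]$-admissible Lipschitz function $\phi:M\to\R$ such that no function $u$ with $\Lip(u)\leq K\Lip(\phi)$ satisfies $0\leq\phi-u\circ f+u\leq1$ on $X$.
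\end{proposition}

\begin{proof}
Choose $J\geq1$ with $2KK_0(L_f+1)\kappa^J\leq\frac12$, then an integer $N>8J+4$, and then distinct $g,g'\in\mathcal G$ larger than $N$. Put $X=\pi(\Sigma_{\{g,g'\}})$. There is $c>0$ such that
\begin{equation}\label{eq:return}
d(f^j(z),z)\geq c\qquad(z\in X,\ 1\leq j\leq N).
\end{equation}

\emph{Step 1. A small rectangle.} Let $n$ be large. For $a,b\in\{0,1\}$, let $\omega^{ab}$ have a $1$ at index $0$ and all its gaps equal to $g$, with two exceptions. The gap that ends at $0$ is $g'$ if $a=1$, and the gap that starts at $ng$ is $g'$ if $b=1$. Put $x_i^{ab}=\pi(\sigma^i\omega^{ab})$ and
\[
s_i=\max_bd(x_i^{0b},x_i^{1b}),\qquad t_i=\max_ad(x_i^{a0},x_i^{a1}).
\]
By uniform continuity of $\pi$, and uniformly in $n$, $s_i$ is small when $i$ is large and $t_i$ is small when $ng-i$ is large. The four full orbits are distinct. So there are a last index $i_0$ with $s_{i_0}>\epsilon_0$ and a first index $i_1$ with $t_{i_1}>\epsilon_0$, and $i_0<i_1$ for large $n$.

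Let $i$ be the largest index less than $i_1$ with $s_i\geq t_i$. Then $i\geq i_0$ and $s_{i+1}<t_{i+1}\leq L_ft_i$. In particular $\delta:=t_i$ is positive. Since $\delta=\min(s_i,t_i)$, we may take $n$ so large that $3L_f^N\delta<c$. Applying \eqref{eq:exp} on intervals that exhaust $[i+1,+\infty)$ and $(-\infty,i]$, we get
\begin{equation}\label{eq:ends}
s_{i+J+1}\leq K_0\kappa^JL_f\delta,\qquad t_{i-J}\leq K_0\kappa^J\delta .
\end{equation}

\emph{Step 2. The observable.} Let $a^*$ and $b^*$ realize the maxima that define $t_i$ and $s_i$. Put $x=x_i^{a^*b^*}$ and
\[
\phi:=N\max\big(0,\,1-d(\cdot,x)/\delta\big).
\]
Then $\Lip(\phi)\leq N/\delta$. By \eqref{eq:return}, two visits of an orbit of $\Lambda$ to $\{\phi>0\}$ are more than $N$ steps apart. Hence $\phi$ is $[0,1]$-admissible.

Put $\varepsilon_{ab}=(-1)^{a+b-a^*-b^*}$. The two points $x_i^{ab}$ with $\varepsilon_{ab}=-1$ are at distances $s_i\geq\delta$ and $t_i=\delta$ from $x$, so $\phi$ vanishes at both.

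Moreover $\phi(x_{i+j}^{ab})=0$ for $0<|j|\leq J$. Otherwise $x_{i+j+1}^{ab}$ would be within $L_f\delta$ of $f(x)$. The point $x_{i+1}^{ab}$ is within $s_{i+1}+t_{i+1}\leq2L_f\delta$ of $f(x)$, and this would contradict \eqref{eq:return}. Therefore
\[
\sum_{a,b}\varepsilon_{ab}\sum_{|j|\leq J}\phi(x_{i+j}^{ab})\geq N .
\]

\emph{Step 3. The contradiction.} Suppose that $u$ is as in the statement, and write $\phi=(\phi-u\circ f+u)+(u\circ f-u)$. The first term contributes at most $2(2J+1)$ to the sum above. The second term telescopes. By \eqref{eq:ends} and the choice of $J$, it contributes
\[
\sum_{a,b}\varepsilon_{ab}\big[u(x_{i+J+1}^{ab})-u(x_{i-J}^{ab})\big]\leq2K\frac N\delta\,(s_{i+J+1}+t_{i-J})\leq\frac N2 .
\]
Thus $N\leq8J+4$, contrary to the choice of $N$.
\end{proof}

We can now conclude. Let $V$ be the largest linear subspace with $C+V=C$. Then $C=C_0+V$, where $C_0=C\cap V^\perp$ is a target in $V^\perp$ that contains no line. The set $C$ is simple, a corner, a polyhedron or a cone exactly when $C_0$ is. Orthogonal projection turns a $C$-subaction of a $V^\perp$-valued observable into a $C_0$-subaction. It does not increase Lipschitz constants and it preserves the distance to the target. So in the negative statements we may assume that $C$ contains no line.

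\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Item (i) is Proposition~\ref{prop:positive}. For the existence statement, take for $Q$ the closed convex hull of the periodic averages.

For (ii), if $C$ has infinitely many extreme points in a bounded set, apply Proposition~\ref{prop:extreme}. Otherwise its extreme points are isolated, which is always the case for a polyhedron or a cone. By Lemma~\ref{lem:vertices}, there is an extreme point $y$ at which $C$ is not simple, and near $y$ the set $C$ coincides with $y+\Gamma$ for a closed convex cone $\Gamma$ that contains no line. This cone is not generated by a basis, so Proposition~\ref{prop:vertex} applies.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:linear}]
Let $C=\{\lambda_1\geq0,\dots,\lambda_m\geq0\}$ be a corner, with linear parts $\ell_j$. Apply Theorem~\ref{thm:scalar} to each $\lambda_j\circ\Phi$ to get $u_j$. Then solve the equations $\ell_j(u)=u_j$ with a fixed linear right inverse. This proves (i).

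Conversely, assume (i), with $C$ containing no line. By Theorem~\ref{thm:main}, $C$ is simple. Let $y$ be an extreme point. There are $k$ walls $\lambda_1,\dots,\lambda_k$ at $y$, and $C$ is contained in the corner that they define. Suppose that $C$ differs from this corner. Then one of the $k$ edges of the corner is not contained in $C$, say
\[
C\cap\{\lambda_2=\dots=\lambda_k=0\}=[y,y+e],\qquad e\neq0 .
\]
Let $\phi$ be a $[0,1]$-admissible Lipschitz function. By (i), $\Phi=y+\phi\,e$ has a $C$-subaction $u$ with $\Lip(u)\leq K|e|\Lip(\phi)$.

For $j\geq2$, the function $\lambda_j(\Phi-u\circ f+u)$ is nonnegative on $\Lambda$ and has zero periodic averages. It therefore vanishes on the closure of the periodic points of $\Lambda$. On this closure, $\Phi-u\circ f+u$ takes values in $[y,y+e]$, so $\tilde u=\ell_1(u)/\ell_1(e)$ satisfies
\[
0\leq\phi-\tilde u\circ f+\tilde u\leq1 .
\]
Also $\Lip(\tilde u)\leq K'\Lip(\phi)$, with $K'$ independent of $\phi$. This contradicts Proposition~\ref{prop:edge}.
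\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:rate}]
Take for $u$ a Lipschitz extension of the restriction of $-w_N$ to $\Lambda$, where $N=\lfloor c\log L\rfloor$ and $c>0$ is small. By \eqref{eq:average}, $\Lip(u)\leq L$ for large $L$. By Lemma~\ref{lem:average}, the error is $O(1/N)$. The lower bound is Proposition~\ref{prop:vertex}, which applies as in the proof of Theorem~\ref{thm:main}(ii).
\end{proof}

\appendix

\section{Local hyperbolic dynamics}\label{app:hyp}

We recall the usual fixed point proof of shadowing, in a form that does not invert $f$. Adapted charts for non-invertible maps are described in detail in \cite[Appendix A]{STY}.

\begin{proof}[\bf Proof of Proposition \ref{prop:shadow}]
Choose $\max(e^{\lambda^s},e^{-\lambda^u})<\mu_0<\mu<\kappa<1$. For a vector $v=v^s+v^u$ tangent to $M$ at a point of $\Lambda$, put
\[
|v|:=\max\Big(\sum_{n\geq0}\mu_0^{-n}\|Tf^nv^s\|,\ \sum_{n=0}^{n_0-1}\mu_0^{n}\|Tf^nv^u\|\Big).
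\]
For large $n_0$ this continuous norm satisfies $|Tfv^s|\leq\mu_0|v^s|$ and $|Tfv^u|\geq\mu_0^{-1}|v^u|$.

From a finite atlas we obtain charts $\gamma_x$ centered at the points $x\in\Lambda$, defined on balls of $T_xM$ of uniform radius and tangent to the identity at $0$. The map $Tf$, the splitting and the norm are uniformly continuous. So there is $\rho>0$ such that, whenever $x,x'\in\Lambda$ and $d(f(x),x')\leq\rho$, we can write on the ball of radius $\rho$
\[
\gamma_{x'}^{-1}\circ f\circ\gamma_x=A+R,
\]
where $A=A^s\oplus A^u$ is linear and respects the splittings, and
\[
|A^s|\leq\mu,\qquad|(A^u)^{-1}|\leq\mu,\qquad\Lip(R)\leq\kappa-\mu .
\]

Let $(x_i)$ be a sequence in $\Lambda$ with $d(f(x_i),x_{i+1})\leq\delta\leq\rho$, and let $A_i+R_i$ be the map associated with $(x_i,x_{i+1})$. The points $\gamma_{x_i}(v_i)$ form an orbit exactly when $v=F(v)$, where
\[
F(v)_i^s=A_{i-1}^sv_{i-1}^s+R_{i-1}^s(v_{i-1}),\qquad
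F(v)_i^u=(A_i^u)^{-1}\big(v_{i+1}^u-R_i^u(v_i)\big).
\]
This map satisfies
\begin{equation}\label{eq:contraction}
|F(v)_i-F(v')_i|\leq\kappa\max_{|j-i|\leq1}|v_j-v_j'| ,
\end{equation}
and $\sup_i|F(0)_i|=O(\delta)$. For small $\delta$ it therefore has a fixed point of size $O(\delta)$. The corresponding full orbit stays in $W$, so it lies in $\Lambda$. This proves (i).

For (ii), take $x_i=f^i(x)$ and $v_i=\gamma_{x_i}^{-1}(f^i(y))$, with $\epsilon_0$ small. For $0<i<n$, inequality \eqref{eq:contraction} with $v'=0$ gives $|v_i|\leq\kappa\max(|v_{i-1}|,|v_{i+1}|)$. If $0<|v_i|\leq\kappa|v_{i+1}|$, this forces $|v_j|\leq\kappa|v_{j+1}|$ for all $i\leq j<n$. The symmetric statement holds on the left. Hence $|v_i|\leq\max(\kappa^i|v_0|,\kappa^{n-i}|v_n|)$. Since the charts are uniformly bi-Lipschitz, \eqref{eq:exp} follows.
\end{proof}

\section{Local convex geometry}\label{app:convex}

We use freely the basic facts on separation, faces and extreme points in \cite{Rockafellar}.

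\begin{lemma}\label{lem:flat}
Let $C$ be a target with infinitely many extreme points in a bounded set, and let $B(o,r)\subseteq C$ with $r>0$. There are a convergent sequence of extreme points $y_n$ and a unit vector $e$ with the following property. For every $K>0$ and all large $n$, there is $\rho>0$ such that $y_n+\rho(o-y_n\pm Ke)\in C$.
\end{lemma}

\begin{proof}
Take a convergent sequence of distinct extreme points $y_n$, and put
\[
\mathcal N_n=\{\nu\in\R^k:\ |\nu|\leq1,\ \ \nu\cdot(z-y_n)\geq0\ \text{ for all }z\in C\}.
\]
These sets are compact and convex, and they contain $0$. For $m\neq n$, the intersection $\mathcal N_n\cap\mathcal N_m$ lies in the hyperplane $(y_n-y_m)^\perp$. Hence the volume of $\mathcal N_n$ tends to $0$. Along a subsequence, $\mathcal N_n$ converges in the Hausdorff distance to a convex set of zero volume. This set contains $0$, so it lies in a hyperplane $e^\perp$. Thus $\theta_n:=\max_{\nu\in\mathcal N_n}|\nu\cdot e|\to0$.

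Every unit vector $\nu\in\mathcal N_n$ satisfies $\nu\cdot(o-y_n)\geq r$. If $K\theta_n<r$, it follows that $\nu\cdot(o-y_n\pm Ke)>0$ for all such $\nu$. So neither of the two open rays from $y_n$ in the directions $o-y_n\pm Ke$ can be separated from $C$, and both meet $C$.
\end{proof}

\begin{lemma}\label{lem:vertices}
Let $C$ be a target that contains no line.
\begin{enumerate}
\item If $y$ is isolated among the extreme points, then $C$ coincides near $y$ with $y+\Gamma$, where $\Gamma$ is a closed convex cone that contains no line.
\item If $C$ is simple at every extreme point, then $C$ is simple.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take a small closed ball centered at $y$ that contains no other extreme point, and let $E$ be the intersection of its boundary with $C$. Since $y$ is extreme, it is not in the compact convex hull of $E$. So some linear form $\ell$ satisfies $\ell(z-y)\geq2$ on $E$, and hence on the part of $C$ outside the ball.

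The set $D=\{z\in C:\ell(z-y)\leq1\}$ is therefore compact and contained in the ball. Its extreme points other than $y$ lie in $B=\{z\in C:\ell(z-y)=1\}$. Hence $D$ is the convex hull of $y$ and $B$. Take for $\Gamma$ the cone generated by $B-y$.

(ii) Let $z\in C$ be a point that is not extreme. The face that contains $z$ in its relative interior has an extreme point $y$, which is also extreme in $C$. The segment from $y$ to $z$ extends beyond $z$ to a point $z''\in C$. Choose $z'$ strictly between $y$ and $z$, and so close to $y$ that $C$ is simple at $z'$.

The walls at $z'$ are nonnegative on $C$ and vanish at $z'$, so they vanish on $[y,z'']$. Let $\Delta\supseteq C$ be the corner that they define. The homothety of center $z''$ that sends $z'$ to $z$ preserves $\Delta$ and maps $C$ into $C$. Since $C$ coincides with $\Delta$ near $z'$, it also coincides with $\Delta$ near $z$.
\end{proof}

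The last lemma is the classical characterization, going back to Riesz and Yudin, of the finite-dimensional cones with the interpolation property; see \cite{AT}.

\begin{lemma}\label{lem:riesz}
Let $\Gamma\subset\R^k$ be a closed convex cone with nonempty interior that contains no line and is not generated by a basis. There are vectors $a_1,a_2,b_1,b_2$ with $a_i+b_j\in\Gamma$ for all $i,j$, and a constant $c_0>0$, such that \eqref{eq:riesz} holds.
\end{lemma}

\begin{proof}
Write $x\preceq y$ when $y-x\in\Gamma$. Since $\Gamma$ contains no line, the left-hand side of \eqref{eq:riesz} tends to infinity with $|\xi|$, and so it attains its minimum. If the lemma were false, then whenever $-a_i\preceq b_j$ for all $i,j$, there would be $\xi$ with $-a_i\preceq\xi\preceq b_j$ for all $i,j$.

Assume this, and let $0\preceq x\preceq y+z$ with $y,z\in\Gamma$. Interpolating between $\{0,x-z\}$ and $\{x,y\}$ gives $\xi$ with $0\preceq\xi\preceq y$ and $0\preceq x-\xi\preceq z$. By induction, the same decomposition holds for any number of summands.

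The cone $\Gamma$ is generated by its extreme rays, and it has more than $k$ of them. So there is a relation $\sum_{i\in I}e_i=\sum_{j\in J}e_j$ between nonzero vectors on distinct extreme rays, with $I$ and $J$ nonempty and disjoint. Fix $i\in I$ and decompose $e_i=\sum_{j\in J}\xi_j$ with $0\preceq\xi_j\preceq e_j$. Each $\xi_j$ lies both on the ray of $e_j$ and on the ray of $e_i$, so it is zero. This contradicts $e_i\neq0$.
\end{proof}

\end{document}
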